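# Folded W-algebras and twisted Yangians via a Christoffel–Darboux identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ragoucy proved that the classical finite W-algebras of rectangular nilpotent elements in orthogonal and symplectic Lie algebras are truncated classical twisted Yangians. We give a short proof that uses only block matrix multiplication and elementary $\mathfrak{sl}_2$ theory. Gauge invariance and the Poisson bracket are both read off from one commutator. An appendix deduces the quantum isomorphism, due to Brown.

## 1. Known proofs and what is new

The theorem is [R, Theorem 2]. The following approaches to it are known.

* Ragoucy [R] folds the type A isomorphism of [RS, BR]. Besides that theorem, he needs a symmetry of Clebsch–Gordan coefficients and an analysis of the inverse matrix of constraints.
* Brown [B] proves the quantum version. He uses the coproduct, the Miura transform, PBW theorems, and a long calculation showing that his generators are invariant.
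* Topley [T], Tappeiner–Topley [TT] and Lu–Peng–Tappeiner–Topley–Wang [LPTTW] extend the theorem to even nilpotent elements. They apply Dirac reduction to the type A theorem of Brundan–Kleshchev [BK].
* The most direct previous route to the relations is that of De Sole–Kac–Valeri, in the classical affine [DKV1] and quantum finite [DKV2] settings. They establish a quadratic identity for the matrix of generators of the Lie algebra, and carry it through an inversion, passage to a corner, and a second inversion. Gauge invariance is a separate theorem. To obtain Ragoucy's theorem one must also establish the symmetry relation, the truncation and bijectivity. The recent type A treatment [DG] also uses corner quasideterminants, and takes the isomorphism from [BK].

**What is new is the proof.** We attach to each point $X$ of the slice a polynomial block column $\psi(u)$ and a polynomial block row $\varphi(u)$. The gradients of the generators are the matrices $\psi A\varphi$, and the commutator $[X,\psi A\varphi]$ has just two terms. Its shape shows that the Dirac correction vanishes, and its value gives the bracket. The twisted half of the bracket is the same formula at $-u$.

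We use no type A theorem, no $R$-matrix identity for the ambient Lie algebra, no inverse of a matrix series, no coproduct and no PBW theorem. The whole proof is Section 3, and it treats all parities at once.

Several ingredients are old. Up to conventions, our polynomial $L(u)$ is the classical limit of the row determinant in [BK, B] and of the quasideterminant in [DKV2]. The elimination defining it is the one by which Drinfeld and Sokolov [DS] pass from a first-order system to a scalar operator with the Adler–Gelfand–Dickey bracket. Identity (6) is of Christoffel–Darboux type. The lemma in Step 4 is the familiar fact that gauge-invariant functions need no Dirac correction. All of these are proved below.

## 2. The statement

Fix $N,p\ge1$. Let $E=\mathbb C^N$ carry a nondegenerate form with $\langle a,b\rangle=\theta\langle b,a\rangle$, where $\theta=\pm1$. Write $A^t$ for the adjoint of $A\in\operatorname{End}E$.

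### The truncated twisted Yangian

Let $P$ be the flip of $E\otimes E$ and $Q$ its partial transpose. Thus $\operatorname{tr}_1(A_1P)=A$ and $\operatorname{tr}_1(A_1Q)=A^t$.

As in [R], the classical twisted Yangian is the commutative algebra generated by the entries of $S(u)=1+\sum_{r\ge1}S^{(r)}u^{-r}$, subject to $S(-u)^t=S(u)$, with bracket

$$
\{S_1(u),S_2(v)\}=\frac{[P,S_1(u)S_2(v)]}{u-v}+\frac{S_2(v)QS_1(u)-S_1(u)QS_2(v)}{u+v}.\tag{1}
$$

Its truncation $Y_p^\theta(N)$ is the quotient by $S^{(r)}=0$ for $r>p$.

Put $L(u)=u^pS(u)$ and

$$
\Delta_A(u,v)=\frac{L(u)AL(v)-L(v)AL(u)}{u-v}.
$$

Multiplying (1) by $A_1$ and taking $\operatorname{tr}_1$ gives the equivalent form

$$
\{\operatorname{tr}AL(u),\,L(v)\}=\Delta_A(u,v)+(-1)^p\Delta_{A^t}(-u,v)\qquad(A\in\operatorname{End}E).\tag{2}
$$

The right side is a polynomial whenever $L$ is, so the bracket descends to the truncation.

Let $\mathcal P$ be the affine space of monic $\operatorname{End}E$-valued polynomials of degree $p$, with the involution $(\tau L)(u)=(-1)^pL(-u)^t$. Then $Y_p^\theta(N)$ is the coordinate ring of the fixed locus $\mathcal P^\tau$, with bracket (2).

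### The W-algebra

Give $V=E^{\oplus p}$ the form

$$
\langle x,y\rangle=\sum_{i=1}^p(-1)^{i-1}\langle x_i,y_{p+1-i}\rangle .
$$

Its symmetry sign is $\epsilon=(-1)^{p-1}\theta$. For maps between any of the spaces $E,V$, define adjoints by $\langle Tx,y\rangle=\langle x,T^*y\rangle$. On $\mathfrak{gl}=\mathfrak{gl}(V)$ put $\tau X=-X^*$. Its fixed algebra is

$$
\mathfrak g=\begin{cases}\mathfrak{so}_{Np}&\text{if }\epsilon=1,\\ \mathfrak{sp}_{Np}&\text{if }\epsilon=-1.\end{cases}
$$

View elements of $\mathfrak{gl}$ as $p\times p$ block matrices, and let $\mathfrak b$ be the block upper triangular ones. Let $f,e,h$ have nonzero blocks

$$
f_{i+1,i}=1,\qquad e_{i,i+1}=i(p-i),\qquad h_{ii}=p+1-2i.
$$

They form an $\mathfrak{sl}_2$-triple in $\mathfrak g$, and $f$ has $N$ Jordan blocks of size $p$. If $A\in\operatorname{End}E$ acts on each summand of $V$, then $\tau(Ae^j)=(-1)^{j+1}A^te^j$. Since $\tau$ also commutes with $\operatorname{ad}f$, it is the involution of [R, §4.1].

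Let $\mathfrak k$ be $\mathfrak g$ or $\mathfrak{gl}$, with the form $\kappa(x,y)=\frac12\operatorname{tr}xy$. The W-algebra $\mathcal W(\mathfrak k)$ is the coordinate ring of the slice $\Sigma_{\mathfrak k}=f+\mathfrak k^e$, with the Dirac bracket. We recall its definition.

Fix $X\in\Sigma_{\mathfrak k}$ and put $\omega(\xi,\eta)=\kappa([X,\xi],\eta)$. The gradients of the constraints defining the slice span $C=(\mathfrak k^e)^\perp=[e,\mathfrak k]$. Call $\xi\in\mathfrak k$ a *gradient* of a function $a$ at $X$ if $d_Xa=\kappa(\xi,\cdot)$ on $\mathfrak k^e$. For gradients $\xi,\eta$ of $a,b$, Dirac's formula is

$$
\{a,b\}(X)=\omega(\xi,\eta)-\omega(\xi_C,\eta),\tag{3}
$$

where $\xi_C\in C$ is determined by $\omega(\xi-\xi_C,C)=0$.

This makes sense because $\omega$ is nondegenerate on $C$. Indeed, suppose $0\ne c\in C$ and $[X,c]\in C^\perp=\mathfrak k^e$. The component $c_0$ of $c$ of lowest $h$-weight satisfies $[f,c_0]\in\mathfrak k^e\cap[f,\mathfrak k]=0$. Hence $c_0\in\mathfrak k^f\cap[e,\mathfrak k]=0$, a contradiction.

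The *folded W-algebra* is the quotient of $\mathcal W(\mathfrak{gl})$ by the ideal generated by all $a-a\circ\tau$. As a ring it is $\mathbb C[\Sigma_{\mathfrak g}]$. Its bracket is computed in $\mathcal W(\mathfrak{gl})$ on $\tau$-invariant representatives.

> **Theorem 1 (Ragoucy).** The folded W-algebra coincides with $\mathcal W(\mathfrak g)$, and is isomorphic to $Y_p^\theta(N)$ as a Poisson algebra.

For odd $p$ this gives the three rows of the table in [R, Theorem 2]. For even $p$, the labels $\mathfrak{so}$ and $\mathfrak{sp}$ in that table must be interchanged, as the value of $\epsilon$ shows. This was observed by Brown [B]. The theorem also covers $N$ odd and $p$ even, which the table omits.

## 3. The proof

### Step 1. The polynomial attached to a matrix

Let $\iota:E\to V$ be the inclusion of the first summand and $\pi:V\to E$ the projection onto the last. For $X\in f+\mathfrak b$, consider the equations

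$$
(u-X)\psi(u)=\iota L(u),\qquad \pi\psi(u)=1,\tag{4}
$$

$$
\varphi(u)(u-X)=L(u)\pi,\qquad \varphi(u)\iota=1.\tag{5}
$$

Here $\psi$ is a block column and $\varphi$ is a block row. Written out, (4) is the recursion

$$
\psi_p=1,\qquad \psi_{i-1}=u\psi_i-\sum_{j\ge i}X_{ij}\psi_j,\qquad L=\psi_0 .
$$

So it has a unique solution $(\psi,L)$, which is polynomial in $u$ and $X$, and $L\in\mathcal P$. Likewise (5) has a unique solution, found from left to right. The two polynomials $L$ agree, since both equal $\varphi(u)(u-X)\psi(u)$. We write $L_X,\psi_X,\varphi_X$ when $X$ varies.

### Step 2. Four identities

We have $\varphi(u)(u-X)\psi(v)=L(u)$ by (5), and $\varphi(u)(v-X)\psi(v)=L(v)$ by (4). Subtracting, and noting that the result is symmetric in $u$ and $v$, gives

$$
\varphi(u)\psi(v)=\frac{L(u)-L(v)}{u-v}=\varphi(v)\psi(u).\tag{6}
$$

Differentiate (4) with respect to $X$ and multiply on the left by $\varphi$. Since $\varphi(u-X)\,d\psi=L\pi\,d\psi=0$, we obtain

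$$
dL(u)=-\varphi(u)\,dX\,\psi(u).\tag{7}
$$

For $A\in\operatorname{End}E$ put $Z_A(u)=\psi(u)A\varphi(u)$. By (4) and (5),

$$
[X,Z_A(u)]=\psi(u)AL(u)\pi-\iota L(u)A\varphi(u)\ \in\ \mathfrak b.\tag{8}
$$

It lies in $\mathfrak b$ because it is supported in the last block column and the first block row. Finally, (6) and (8) give

$$
\varphi(v)[X,Z_A(u)]\psi(v)=\frac{L(u)-L(v)}{u-v}AL(u)-L(u)A\frac{L(u)-L(v)}{u-v}=\Delta_A(u,v).\tag{9}
$$

### Step 3. The map $X\mapsto L_X$ is an isomorphism $\Sigma_{\mathfrak g}\to\mathcal P^\tau$

The points of $\Sigma_{\mathfrak{gl}}$ are $X=f+\sum_{k=1}^pw_ke^{k-1}$, with $w_k\in\operatorname{End}E$. Thus $X_{ij}=c_{ij}w_{j-i+1}$ for $i\le j$, with constants $c_{ij}>0$.

Give $u$ degree $1$ and $w_k$ degree $k$. By the recursion, $\psi_i$ is homogeneous of degree $p-i$. So the coefficient of $u^{p-k}$ in $L$ is

$$
-c_kw_k+(\text{a polynomial in }w_1,\dots,w_{k-1}).
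$$

At $X=f$ we have $\varphi_i=u^{i-1}$ and $\psi_j=u^{p-j}$, so (7) gives $c_k=\sum_ic_{i,i+k-1}>0$. We can therefore solve successively for $w_1,\dots,w_p$. Hence $\Sigma_{\mathfrak{gl}}\to\mathcal P$ is an isomorphism of varieties.

Now take adjoints in (4) and (5), using $\iota^*=\pi$, $\pi^*=(-1)^{p-1}\iota$ and $(u-X)^*=-(-u-\tau X)$. This interchanges the two systems and replaces $(u,X)$ by $(-u,\tau X)$. Uniqueness gives

$$
\psi_X(u)^*=(-1)^{p-1}\varphi_{\tau X}(-u),\qquad
\varphi_X(u)^*=\psi_{\tau X}(-u),\qquad
L_{\tau X}=\tau L_X.\tag{10}
$$

So the isomorphism commutes with $\tau$, and it restricts to an isomorphism of the fixed loci.

### Step 4. The Dirac correction vanishes

**Lemma.** *In (3), if $[X,\xi]$ and $[X,\eta]$ lie in $\mathfrak b$, then $\{a,b\}(X)=\omega(\xi,\eta)$.*

*Proof.* Let $\mathfrak n$ consist of the strictly block upper triangular elements of $\mathfrak k$. Then $\kappa(\mathfrak n,\mathfrak b)=0$. Since $\mathfrak k^e\subset\mathfrak b$ and $[X,\mathfrak n]\subset\mathfrak b$, the space $\mathfrak n$ lies in $C$ and is $\omega$-isotropic.

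All weights of $\operatorname{ad}h$ are even, so $\dim\mathfrak k^e=\dim\mathfrak k^h$ and $\dim C=2\dim\mathfrak n$. Thus $\mathfrak n$ is Lagrangian in $C$.

By hypothesis $\omega(\xi_C,\mathfrak n)=\omega(\xi,\mathfrak n)=0$, so $\xi_C\in\mathfrak n$. Also $\omega(\mathfrak n,\eta)=0$, so $\omega(\xi_C,\eta)=0$. ∎

### Step 5. The bracket

Let $X\in\Sigma_{\mathfrak g}$ and $u,v\in\mathbb C$. Consider the functions $a=\operatorname{tr}AL(u)$ and $b=\operatorname{tr}BL(v)$ on $f+\mathfrak b$. By (7), for $x\in\mathfrak b\cap\mathfrak g$,

$$
d_Xa(x)=-\operatorname{tr}(Z_A(u)x)=\kappa(\xi,x),\qquad\text{where }\ \xi=Z_A(u)^*-Z_A(u)\in\mathfrak g .
$$

By (10),

$$
-\xi=Z_A(u)+(-1)^pZ_{A^t}(-u).
$$

Define $\eta$ in the same way for $b$. By (8), both $[X,\xi]$ and $[X,\eta]$ lie in $\mathfrak b\cap\mathfrak g$. The lemma, (7) and (9) now give

$$
\begin{aligned}
\{a,b\}(X)&=\kappa([X,\xi],\eta)=d_Xb([X,\xi])\\
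&=-\operatorname{tr}\big(B\,\varphi(v)[X,\xi]\psi(v)\big)\\
&=\operatorname{tr}B\big(\Delta_A(u,v)+(-1)^p\Delta_{A^t}(-u,v)\big).
\end{aligned}
$$

This is (2). Together with Step 3, it proves $\mathcal W(\mathfrak g)\cong Y_p^\theta(N)$.

Finally, let $\tilde a$ be a $\tau$-invariant function on $\Sigma_{\mathfrak{gl}}$ that agrees with $a$ on $\Sigma_{\mathfrak g}$. Both $d_X\tilde a$ and $\kappa(\xi,\cdot)$ vanish on the $(-1)$-eigenspace of $\tau$ in $\mathfrak{gl}^e$. So $\xi$ is also a gradient of $\tilde a$, and similarly for $\eta$ and $\tilde b$. The lemma for $\mathfrak k=\mathfrak{gl}$ gives

$$
\{\tilde a,\tilde b\}(X)=\omega(\xi,\eta)=\{a,b\}(X).
$$

By Step 3 the functions $a$ generate $\mathbb C[\Sigma_{\mathfrak g}]$. Hence the folded bracket is that of $\mathcal W(\mathfrak g)$. This completes the proof of Theorem 1. ∎

**Remark.** Taking $\mathfrak k=\mathfrak{gl}$, the form $\operatorname{tr}xy$, and $\xi=-Z_A(u)$ gives $\{\operatorname{tr}AL(u),L(v)\}=\Delta_A(u,v)$. So the classical type A theorem of [RS, BR] is a by-product.

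## Appendix. The quantum isomorphism

Nothing above depends on this appendix. A quantization of Theorem 1 was proposed in [R, §5.1], and its precise form was proved in [B]. We deduce that form from Section 3.

The passage through inverses and corners in A2 follows [DKV2]. That paper proves invariance using a localized Rees algebra. We avoid this, and the invariance calculation of [B], by passing to the W-algebra before inverting the corner. The corner is visibly invariant, as also noted in type A in [DG]. We then prove the truncation and the symmetry relation directly.

For $\sigma=\pm1$ and $c\in\mathbb C$, say that $T(u)$ satisfies $\mathrm{RE}(\sigma,c)$ if

$$
RT_1(u)R'T_2(v)=T_2(v)R'T_1(u)R,\qquad R=1-\frac{\sigma P}{u-v},\quad R'=1+\frac{\sigma Q}{u+v+c}.
$$

We use this on both $E$ and $V$, and expand in iterated Laurent series in $u^{-1},v^{-1}$. On a space of dimension $d$,

$$
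Q(x\otimes y)=\langle x,y\rangle\sum_i b_i\otimes b^i,\qquad\text{where }\langle b_i,b^j\rangle=\delta_{ij}.\tag{11}
$$

In particular $Q$ has rank one and $Q^2=dQ$.

The twisted Yangian [MNO] is the associative algebra generated by the entries of $S(u)=1+\sum_{r\ge1} S^{(r)}u^{-r}$, subject to $\mathrm{RE}(+,0)$ and

$$
S(-u)^t=S(u)+\theta\,\frac{S(u)-S(-u)}{2u}.\tag{12}
$$

Put $q(u)=u^p$ for even $p$, and $q(u)=u^{p-1}(u+\theta/2)$ for odd $p$. Let $\widehat Y_p$ be the quotient in which $q(u)S(u)$ is required to be a polynomial.

Take $\mathfrak n\subset\mathfrak g$ as in Step 4. Let $M$ be the quotient of $U(\mathfrak g)$ by the left ideal generated by $x-\kappa(f,x)$ for $x\in\mathfrak n$. The quantum W-algebra is $W=M^{\operatorname{ad}\mathfrak n}$, with the product induced from $U(\mathfrak g)$.

> **Theorem 2 (Brown).** $\widehat Y_p\cong W$.

Identify $\mathfrak g^*$ with $\mathfrak g$ by $\kappa$. The matrix of coordinate functions on $\mathfrak g$ then becomes a matrix $\mathbf X$ over $U(\mathfrak g)$. We use two standard facts. One is the PBW theorem for $U(\mathfrak g)$. The other is the evaluation homomorphism [MNO, §3.11]: the matrix $u+\epsilon/2-\mathbf X$ satisfies $\mathrm{RE}(+,0)$ on $V$.

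**A1. Symbols.** Use the Kazhdan filtration, in which the entries of the block $\mathbf X_{ij}$ have degree $j-i+1$. Give $u$ degree $1$. By PBW, $\operatorname{gr}M=\mathbb C[f+(\mathfrak b\cap\mathfrak g)]$, and $M$ is zero in negative degrees and consists of scalars in degree $0$.

Symbols of elements of $W$ are $\mathfrak n$-invariant. Since $[\mathfrak n,f]+\mathfrak g^e=\mathfrak b\cap\mathfrak g$, the $\exp\mathfrak n$-conjugates of $\Sigma_{\mathfrak g}$ are dense in $f+(\mathfrak b\cap\mathfrak g)$. So restriction embeds $\operatorname{gr}W$ in $\mathbb C[\Sigma_{\mathfrak g}]\cong\mathbb C[\mathcal P^\tau]$. In particular $W$ is a domain.

**A2. The reflection equation.** Put

$$
F=\mathbf X+\tfrac12(Np-N-\epsilon),\qquad G(u)=\pi(u-F)^{-1}\iota=\sum_{k\ge0}\pi F^k\iota\,u^{-k-1}.
$$

For $x\in\mathfrak n$, applying $\operatorname{ad}x$ to the entries of $F^k$ gives the matrix $F^kx-xF^k$. Since $x\iota=0$ and $\pi x=0$, the entries of $G$ are invariant. From now on we take their images in $W$.

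The series $G$ has degree at most $-p$. By (4), its symbol is $\pi(u-X)^{-1}\iota=L(u)^{-1}$. Hence $G=u^{-p}(1+O(u^{-1}))$, and

$$
\widehat L(u):=G(u)^{-1}=\sum_{k\ge0}\widehat L^{(k)}u^{p-k}
$$

is a monic series over $W$ with symbol $L(u)$.

Inverting both sides of $\mathrm{RE}(\sigma,c)$, using $P^2=1$ and $Q^2=dQ$, shows that $T^{-1}$ satisfies $\mathrm{RE}(-\sigma,c+\sigma d)$. Also, (11) gives $\pi_2Q_V\iota_1=\iota_1Q_E\pi_2$, and the same with $1$ and $2$ interchanged. So the corner $\pi T\iota$ satisfies the same relation as $T$.

Now $u-F$ satisfies $\mathrm{RE}(+,N-Np)$. Therefore $G$ satisfies $\mathrm{RE}(-,N)$, and $\widehat L$ satisfies $\mathrm{RE}(+,0)$.

**A3. The series $\widehat L$ is a polynomial.** Let $\widehat L_+$ be its polynomial part. Consider the block column

$$
z=\sum_{k=0}^pF^{p-k}\iota\,\widehat L^{(k)},
$$

with entries in $M$. For $j\ge0$, the coefficient of $u^{-j-1}$ in $G\widehat L_+$ is $\pi F^jz$. Since $G\widehat L_+=1+O(u^{-p-1})$, we have $\pi F^jz=0$ for $0\le j<p$.

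Suppose $z\ne0$. Choose $m$ minimal such that $\deg z_i\le m-i$ for all $i$, and let $\bar z\ne0$ be the column of symbols in these degrees. Then $\pi X^j\bar z=0$ for $0\le j<p$. But for $X\in f+\mathfrak b$,

$$
\pi X^j=(0,\dots,0,1,*,\dots,*),
$$

with the $1$ in position $p-j$. This forces $\bar z=0$, a contradiction. So $z=0$. Hence $G\widehat L_+=1$, that is, $\widehat L=\widehat L_+$.

**A4. The symmetry relation.** Assume first that $N\ge2$. Clear denominators in $\mathrm{RE}(+,0)$ and set $v=-u$. Multiplying by $\widehat L_2(-u)^{-1}$ on the left and on the right gives

$$
\widehat L_2(-u)^{-1}(2u-P)\widehat L_1(u)\,Q=Q\,\widehat L_1(u)(2u-P)\widehat L_2(-u)^{-1}.
$$

Since $Q/N$ is an idempotent of rank one, both sides equal $\gamma(u)Q$ for some $\gamma\in W((u^{-1}))$. Using $QA_1=QA_2^t$ and $QP=\theta Q$, we get

$$
2u\widehat L(u)^t-\theta\widehat L(u)=\gamma(u)\widehat L(-u).\tag{13}
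$$

Thus $\gamma$ has degree at most $1$, and $\gamma=2(-1)^pu+\gamma_0+\gamma_-$ with $\gamma_0\in W$ and $\gamma_-\in u^{-1}W[[u^{-1}]]$.

By (13), $\gamma_-(u)\widehat L(-u)$ is a polynomial. If $\gamma_-\ne0$, its top symbol $\bar\gamma\ne0$ has only negative powers of $u$, and $\bar\gamma(u)L(-u)$ is a polynomial.

The entries of a generic $L\in\mathcal P^\tau$ have no common root. Indeed, this condition is open because $L$ is monic. It holds for $(u-J)^p$, where $J=-J^t$ is nonzero and diagonalizable, and such a $J$ exists since $N\ge2$. At each such $L$, Bézout's identity shows that $\bar\gamma(u)$ is a polynomial, hence zero. So $\bar\gamma=0$, a contradiction. Therefore $\gamma_-=0$.

The same example shows that the symbol of $\widehat L(0)$ is nonzero. As $W$ is a domain, setting $u=0$ in (13) gives $\gamma_0=-\theta$. Now (13) reads

$$
\widehat L(-u)^t=(-1)^p\widehat L(u)+\theta\,\frac{\widehat L(u)-\widehat L(-u)}{2u}.
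$$

For either parity of $p$, this is (12) for $S=\widehat L/q$. So $S\mapsto\widehat L/q$ defines a homomorphism $\widehat Y_p\to W$.

If $N=1$, then $\mathrm{RE}(+,0)$ says that all coefficients commute, and (12) says that $S$ is even. In this case we send $S$ to the even part of $u^{-p}\widehat L(u)$. In all cases, the image of $S(u)$ has symbol $u^{-p}L(u)$.

**A5. Bijectivity.** Filter $\widehat Y_p$ by $\deg S^{(r)}=r$. The top-degree parts of its relations say that the generators commute, that $S(-u)^t=S(u)$, and that $u^pS(u)$ is a polynomial. We obtain maps

$$
\mathbb C[\mathcal P^\tau]\twoheadrightarrow\operatorname{gr}\widehat Y_p\longrightarrow\operatorname{gr}W\hookrightarrow\mathbb C[\Sigma_{\mathfrak g}].
$$

Their composite is the isomorphism of Step 3. So the middle map is an isomorphism, and hence so is $\widehat Y_p\to W$. ∎

## References

[B] J. Brown, *Twisted Yangians and finite W-algebras*, Transform. Groups 14 (2009); arXiv:0710.2918.

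[BK] J. Brundan, A. Kleshchev, *Shifted Yangians and finite W-algebras*, Adv. Math. 200 (2006).

[BR] C. Briot, E. Ragoucy, *RTT presentation of finite W-algebras*, J. Phys. A 34 (2001).

[DG] S. Derkachov, D. Getta, *Quasideterminants and differential realizations of W-algebras*, arXiv:2610.31794.

[DKV1] A. De Sole, V. Kac, D. Valeri, *Classical affine W-algebras and the associated integrable Hamiltonian hierarchies for classical Lie algebras*, arXiv:1705.10103.

[DKV2] A. De Sole, V. Kac, D. Valeri, *A Lax type operator for quantum finite W-algebras*, arXiv:1707.03669.

[DS] V. Drinfeld, V. Sokolov, *Lie algebras and equations of Korteweg–de Vries type*, J. Soviet Math. 30 (1985).

[LPTTW] K. Lu, Y.-N. Peng, L. Tappeiner, L. Topley, W. Wang, *Shifted twisted Yangians and finite W-algebras of classical type*, arXiv:2505.03316.

[MNO] A. Molev, M. Nazarov, G. Olshanski, *Yangians and classical Lie algebras*, Russian Math. Surveys 51 (1996).

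[R] E. Ragoucy, *Twisted Yangians and folded W-algebras*, Int. J. Mod. Phys. A 16 (2001); arXiv:math/0012182.

[RS] E. Ragoucy, P. Sorba, *Yangian realisations from finite W-algebras*, Comm. Math. Phys. 203 (1999).

[T] L. Topley, *One dimensional representations of finite W-algebras, Dirac reduction and the orbit method*, Invent. Math. 234 (2023).

[TT] L. Tappeiner, L. Topley, *Shifted twisted Yangians and Slodowy slices in classical Lie algebras*, arXiv:2406.05492.
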